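\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title{\bfseries Optimal Data Structures for Box Stabbing Queries\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the trade-off between space and query time for box stabbing in
three dimensions. The input is a set of $n$ axis-parallel boxes, and a query
asks, ``Which boxes contain the point $q$?'' We give a pointer machine data
structure of size $O(n)$ that answers a query in $O(\log^2 n+k)$ time, where
$k$ is the number of boxes reported. This meets the lower bound of Afshani,
Arge and Larsen. Optimal structures for the line and the plane have been known
since the 1980s, but the closest result in three dimensions, due to Rahul, has
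size $O(n\log^* n)$ and query time $O(\log^2 n\log\log n+k)$.

More generally, for every $2\le h\le n$ we obtain size $O(nh)$ and query time
$O(\log^2 n/\log h+k)$, which is optimal for each $h$. In every fixed dimension
$d\ge4$ we obtain the optimal query time as soon as the space is at least
$n\log^{d-3+\varepsilon}n$, a logarithmic factor less than was needed before.

The structures are deterministic. A query only follows pointers and compares
numbers.
\end{abstract}

\section{Introduction}

We study how fast one can find the boxes that contain a given point when space
is limited. The problem, also known as rectangle stabbing or orthogonal point
enclosure, is the following.

\head{Box Stabbing Query.}
A set of $n$ closed axis-parallel boxes in $\R^d$ is given in advance. The
boxes may overlap. A query is a point $q\in\R^d$, and its answer is the list of
all boxes that contain $q$. The length of this list is denoted by $k$.

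\medskip
Our model is the pointer machine.
(1) The memory consists of records, each holding a constant number of pointers
and numbers. The size of a structure is its number of records.
(2) A query starts at a fixed record, and in one step it follows a pointer or
compares two numbers.
In this model Afshani, Arge and Larsen~\cite{AAL} proved that a structure of
size $nh$ with query time $Q(n)+O(k)$ must have
\begin{equation}\label{lower}
Q(n)=\Omega\bigl(\log n\,(\log n/\log h)^{d-2}\bigr).
\end{equation}
Our results are upper bounds that match~\eqref{lower}.

\head{Three dimensions.}
For every $2\le h\le n$, box stabbing queries in $\R^3$ can be answered with
\begin{equation}\label{main}
\text{size } O(nh)\qquad\text{and}\qquad
\text{query time } O(\log^2 n/\log h+k).
\end{equation}
In particular, linear size suffices for query time $O(\log^2 n+k)$.
By~\eqref{lower}, the query time cannot be improved for any $h$.

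\head{Higher dimensions.}
For every fixed $d\ge4$ and every $2\le h\le n$, box stabbing queries in $\R^d$
can be answered with
\begin{equation}\label{high}
\text{size } O\bigl(nh\,(\log n/\log h)^{d-3}\bigr)\quad\text{and}\quad
\text{query time } O\bigl(\log n\,(\log n/\log h)^{d-2}+k\bigr).
\end{equation}
It follows that~\eqref{lower} is tight whenever the size is at least
$n\log^{d-3+\varepsilon}n$, for any fixed $\varepsilon>0$.

\medskip
All bounds are for the worst case. The structures can be built in polynomial
time, and we make no attempt to optimize their construction.

On the line, an interval tree has linear size and query time $O(\log n+k)$.
Chazelle~\cite{Ch86} obtained the same bounds in the plane. Placing his
structure at the nodes of a segment tree gives query time $O(\log^2n+k)$ in
$\R^3$, but size $O(n\log n)$. Afshani, Arge and Larsen~\cite{AAL} attain the
query time in~\eqref{high} with size $O(nh\log^{d-2}n)$. Thus their lower bound
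was known to be tight in $\R^3$ for size at least $n\log^{1+\varepsilon}n$.
Rahul~\cite{Ra} came close to it at the other end of the range, with size
$O(n\log^*n)$ and query time $O(\log^2n\log\log n+k)$, and left the optimal
solution open. Our structure removes both of his extra factors. On a word RAM
with $w$-bit words, Chan, Nekrich, Rahul and Tsakalidis~\cite{CNRT} obtain
linear size and query time $O(\log_w^2n+k)$. They save space by packing many
boxes into one word, which is not possible in our model.

We use divide and conquer. We cut space into slabs, recurse on the boxes that
lie inside a slab, and deal at once with the boxes that cross slab boundaries.
A crossing interval consists of two one-sided ends and a run of whole slabs,
and the slabs are few enough for expensive tables. This is how Yao~\cite{Ya}
and Alon and Schieber~\cite{AS} treat products over intervals. Recursion on the
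rows and columns of a planar grid is due to Alstrup, Brodal and
Rauhe~\cite{ABR}. It was adapted to stabbing in~\cite{Ra,CNRT}, from which we
also take the device of keeping short lists in the grid cells and turning to a
slow structure when the output is large.

The usual way to handle the third direction is an interval tree. It turns a
query into $\log n$ separate queries on boxes with five sides. To
reach~\eqref{main} with linear size one would have to answer each of them in
$O(\log n+k)$ time, and no pointer machine structure of linear size is known to
do so. We avoid this step by two new ideas.
(1) If a box crosses a three-dimensional grid in all three directions, then at
any cell that it meets, it either ends in two of the directions or spans the
cell in two of them. Both cases can be handled in nearly logarithmic time.
(2) For $m$ boxes we use a grid that is very thin in the third direction, yet
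replaces about $\sqrt{\log m}$ levels of the interval tree. The time spent on
the grid is shared among these levels, and becomes negligible.

As an example of the query, consider a list of standing orders, each accepting
a range of prices, a range of quantities and a range of dates. An order is a
box and an offer is a point. Our structure lists the orders that accept a given
offer, using a constant number of records per order.

Section~2 solves a restricted problem, in which all the boxes cross a given
grid. Section~3 reduces the general problem to it and proves~\eqref{main}
and~\eqref{high}. Section~4 lists the questions that remain.

\section{The Grid Stabbing Query}

We work in $\R^3$, with directions $x$, $y$ and $z$. Logarithms are to base 2.
The projection of a box on an axis is its \emph{interval} in that direction.
An \emph{$x$-plane} is a plane orthogonal to the $x$-axis. A set of $x$-planes
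divides space into open \emph{$x$-slabs}, and similarly for $y$ and $z$. A
plane \emph{cuts} a box if it intersects it. A \emph{grid} is a finite set of
planes of the three kinds. Its \emph{cells} are the intersections of an
$x$-slab, a $y$-slab and a $z$-slab.

In this section we answer stabbing queries for a set of boxes each of which is
cut by an $x$-plane, a $y$-plane and a $z$-plane of a given grid. We call these
\emph{Grid Stabbing queries}.

We first remove degeneracies. In each direction sort the $2n$ endpoints,
putting lower endpoints before upper endpoints of the same value, and replace
each by its rank. Replace a query coordinate $\xi$ by $j+\frac12$, where $j$ is
the number of lower endpoints at most $\xi$ plus the number of upper endpoints
less than $\xi$. This preserves the answer. The number $j+\frac12$ is read from
a leaf of a search tree in $O(\log n)$ time. From now on, the endpoints in each
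direction are distinct integers, all our planes have integer coordinates, and
no query lies on any of them.

\subsection{Three auxiliary structures}

A box is \emph{$(3+j)$-sided} if $j$ of its intervals are bounded and the
others are half-lines. The boxes stored together in one auxiliary structure
always have the same shape, so we may permute and reflect the axes as
convenient. A point $p$ \emph{dominates} $q$ if $p\ge q$ in every coordinate.
Thus a 3-sided box is the set of points dominated by its corner.

We rely on four known results. The structures in them work on a pointer
machine.

\step{(F1)} Stabbing queries for $m$ rectangles in the plane can be answered
with size $O(m)$ and query time $O(\log m+k)$~\cite{Ch86}.

\step{(F2)} Given $m$ points in $\R^3$, those that dominate a query point can
be reported with size $O(m)$ and query time $O(\log m+k)$~\cite{Af}.

\step{(F3)} (Shallow cuttings~\cite{Af,AT}.) For a set $P$ of $m$ points in
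$\R^3$ and an integer $K\ge1$ there is a set $U$ of $O(1+m/K)$ points, possibly
with coordinates $-\infty$, such that (i) each $u\in U$ is dominated by $O(K)$
points of $P$, and (ii) each point that is dominated by at most $K$ points of
$P$ dominates some $u\in U$.

\step{(F4)} (Persistence~\cite{DSST}.) All versions of a linked list that
starts empty and undergoes $m$ insertions and deletions can be stored in size
$O(m+1)$. Given the entry pointer of a version, that version can be scanned in
constant time per element.

\smallskip
In (F3), the points of $P$ that dominate $u$ form the \emph{conflict list} of
$u$. These lists have total size $O(m)$. (If $m\le K$, take a single point at
$-\infty$.) We may round the points of $U$ down to integer coordinates, since
this preserves (ii) and adds at most three points to each list.

The next three structures are standard or appear in stronger form
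in~\cite{AAL,Ra}. We include short proofs of the forms that we need. In each of
them $m$ is the number of boxes, and $\ell\ge2$ is any number with
$m\le2^\ell$.

\head{Structure A: arbitrary boxes, size $O(m)$, query time $O(\ell^4+k)$.}
Recall the interval tree for the direction $x$. Its root receives all the
boxes, and its slab is the whole space. A node that receives a nonempty set
divides its slab into two \emph{half-slabs} by the $x$-plane through the median
endpoint. It keeps the boxes cut by this plane, of which there is at least one.
Each other box goes to the child whose slab is the half-slab containing it. The
tree has depth $O(\ell)$.

For a query inside a half-slab of a node $v$, one of the two $x$-endpoints of
each box kept at $v$ is irrelevant. So each half-slab gives an instance in
which the $x$-intervals are half-lines. The instances have total size $2m$, and
a query consults $O(\ell)$ of them. We apply this reduction in all three
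directions and finish with (F2). This gives the stated bounds.

\head{Structure B: 4-sided boxes, size $O(m)$, query time
$O(\ell\log\ell+k)$.}
The method is Rahul's~\cite{Ra}. Let $x$ be the bounded direction, and build
the interval tree for it. Each half-slab now gives a dominance instance $P$,
after a reflection of $x$ if necessary. We treat each instance in three stages.

\step{Stage 1.} We build (F2) on $P$. We take the set $U$ of (F3) for
$K=\lceil\ell\rceil$, and build (F2) on each conflict list. This takes size
$O(|P|)$.

\step{Stage 2.} We label each point $(a,b)$ of the $xy$-plane by the point
$u\in U$ of least $z$-coordinate among those with $u_x\le a$ and $u_y\le b$, if
there is one. The plane can be divided into $O(|U|+1)$ rectangles on each of
which the label is fixed. Indeed, add the quadrants
$[u_x,\infty)\times[u_y,\infty)$ in order of increasing $u_z$. Their union is
bounded by a staircase. If a new quadrant swallows $r$ corners of the
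staircase, then the area that it adds splits into at most $r+1$ rectangles.
Each corner is swallowed at most once. The area left uncovered at the end
splits into at most $|U|+1$ rectangles.

\step{Stage 3.} We clip these rectangles to the half-slab of the instance.

\smallskip
All the instances together produce $O(m)$ rectangles, which we store in a
single structure (F1). A query $q$ lies in $O(\ell)$ half-slabs, and
$(q_x,q_y)$ lies in exactly one rectangle for each of them. So we find all the
relevant labels in $O(\ell)$ time. Consider one instance, and let $k'$ be its
share of the output. If $q$ dominates the label $u$, then every point that
dominates $q$ is in the conflict list of $u$. We query that list in
$O(\log\ell+k')$ time. Otherwise, or if there is no label, $q$ dominates no
point of $U$. Then $k'>K$ by (F3), and we query all of $P$ in
$O(\ell+k')=O(k')$ time. Summing over the instances gives $O(\ell\log\ell+k)$.

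\head{Structure C: 5-sided boxes, size $O(m\ell)$, query time $O(\ell+k)$.}
Let the $z$-intervals have the form $(-\infty,c]$. Build a segment tree for the
direction $x$. It assigns each box to $O(\ell)$ nodes whose slabs partition its
$x$-interval, and a query lies in the slabs of $O(\ell)$ nodes. The
$y$-endpoints of the boxes assigned to a node $v$ divide the $y$-axis into
elementary intervals. For each of these, list the boxes of $v$ that cover it,
in order of decreasing $c$. Consecutive lists differ by one insertion or
deletion, so by (F4) all the lists together take size $O(m\ell)$.

Each list belongs to a rectangle, namely the $x$-range of $v$ times the
elementary interval. We store these $O(m\ell)$ rectangles by (F1). A query
finds its $O(\ell)$ lists in $O(\ell)$ time, and scans each list up to the
first box with $c<q_z$.

\subsection{The grid structure}

We now prove the following.

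\head{Structure G: Grid Stabbing queries for $m\le2^\ell$ boxes and a grid with
$\gamma\le2^\ell$ cells can be answered with size $O(m+\gamma\ell^4)$ and query
time $O(\ell\log\ell+k)$.}

\medskip
Let $X$ be a slab of the grid and $R$ one of the boxes. Let $I$ be the interval
of $R$ in the direction of $X$, and identify $X$ with an open interval on the
same axis. We say that $R$ \emph{ends} in $X$ if $X$ contains an endpoint of
$I$, and that $R$ \emph{spans} $X$ if $X\subseteq I$. If $R$ meets $X$, then
exactly one of the two holds. Moreover, $X$ cannot contain both endpoints of
$I$, because a plane of the grid cuts $R$ in this direction.

A \emph{tube} is the intersection of two slabs of different directions. There
are at most $3\gamma$ tubes. We build the structure in four stages.

\step{Stage 1.} For each tube we collect the boxes that end in both of its
slabs. We divide them into four classes, according to whether the lower or the
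upper endpoint lies in each of the two slabs. For a query inside the tube the
opposite endpoints are irrelevant, so the boxes of a class behave as 4-sided
boxes of one shape. We store each class in Structure~B. A box ends in at most
two slabs of each direction, so it is collected by at most $12$ tubes. This
stage takes size $O(m+\gamma)$.

\step{Stage 2.} For each cell and each direction, let $X$ be the slab of the
cell in that direction. Consider the boxes that meet $X$ and span the other two
slabs of the cell. We arrange them in two lists. The first holds those whose
lower endpoint lies in $X$, in increasing order of that endpoint. The second
holds the rest, in decreasing order of their upper endpoint in the direction of
$X$. For a query $q$ in the cell, membership in a box of either list depends
only on the endpoint by which the list is sorted. Hence the boxes that contain
$q$ form a prefix of each list.

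We keep only the first $\lceil\ell^4\rceil$ boxes of each list, and mark the
lists that were shortened. There are six lists per cell, so this stage takes
size $O(\gamma\ell^4)$.

\step{Stage 3.} We store all $m$ boxes in Structure~A.

\step{Stage 4.} We build a search tree on the $x$-slabs, give each of its
leaves a search tree on the $y$-slabs, and give each leaf of those a search
tree on the $z$-slabs. The final leaves are the cells. Each holds its
boundaries and pointers to its three tubes and six lists. This takes size
$O(\gamma)$.

\head{Answering a query.}
We locate the cell of $q$ in $O(\ell)$ time. We scan each of its six lists,
without reporting, up to the first box that does not contain $q$. This takes
$O(1+k)$ time. There are two cases.

\step{(Case A)} Some marked list was scanned to its end, and all its stored
boxes contain $q$. Then $k\ge\ell^4$. We answer the query by Structure~A, in
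$O(\ell^4+k)=O(k)$ time.

\step{(Case B)} Otherwise, the scans have found all the boxes containing $q$ in
the six complete lists. We also query the three tubes of the cell, in
$O(\ell\log\ell+k)$ time.

\head{Correctness in Case B.}
Let $R$ contain $q$. For each of the three slabs of the cell, $R$ either ends
in it or spans it. One of these two alternatives occurs at least twice. If $R$
ends in two of the slabs, it is found in their tube. If $R$ spans two of the
slabs, it is found in one of the lists of the third direction.

To report each box once, fix an order of the three tubes and six lists. When a
box is found, we determine in constant time to which of the nine it belongs, by
comparing its endpoints with the boundaries of the cell. We report it only from
the first of them. This completes the proof for Structure~G.

\section{The Box Stabbing Query}

In this section we prove~\eqref{main}, and then deduce~\eqref{high}. We may
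assume that $256\le h\le n$. (If $n<256$ we scan all the boxes. Raising a
smaller $h$ to $256$ changes only the constants.)

\subsection{Description of the data structure}

We divide the problem into subproblems, arranged in \emph{generations}
$i=0,1,2,\ldots$. Generation $i$ has two parameters, a real number $\ell_i$ and
a power of two $t_i$. A subproblem of generation $i$ is a pair $(S,Z)$, where
$S$ is a nonempty set of boxes and $Z$ is a set of $z$-planes, such that
\begin{equation}\label{inv}
|S|\le2^{\ell_i},\qquad |Z|<2^{t_i},\qquad
\text{every box of $S$ is cut by a plane of $Z$.}
\end{equation}
Generation $0$ has one subproblem. It consists of all the boxes and the planes
through their bottom faces. We let $\ell_0=t_0$ be the least power of two that
exceeds $\log n$, so that $t_0\le2\log n$.

Each subproblem keeps some of its boxes and hands every other box to exactly
one \emph{child} in the next generation. Children without boxes are discarded.
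A query will visit at most two children of a subproblem, while the product
$t_i\ell_i$ is nearly halved from one generation to the next. This is the
source of the bound $\log^2n$.

The parameters determine which of three kinds generation $i$ is.

\head{A grid generation: $\ell_i>\sqrt h$ and $t_i^2\le\ell_i$.}
We set
\[
\ell_{i+1}=\ell_i/2+\sqrt{\ell_i},\qquad t_{i+1}=t_i,\qquad M=2^{\ell_{i+1}}.
\]
Let $(S,Z)$ be a subproblem and $m=|S|$. If $m\le M$, it passes unchanged to
the next generation. Otherwise we proceed in three stages.

\step{Stage 1.} We sort the $2m$ $x$-endpoints of $S$ and put an $x$-plane
through every $\lceil2M\rceil$-th one. This gives at most $m/M+1\le2m/M$ slabs.
Each slab contains fewer than $2M$ endpoints, and hence fewer than $M$ boxes
lie inside it. We choose $y$-planes in the same way.

\step{Stage 2.} For each $x$-slab, the boxes inside it form a child, together
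with $Z$. Among the remaining boxes, those inside each $y$-slab form a child,
again together with $Z$. All the children satisfy~\eqref{inv}.

\step{Stage 3.} The subproblem keeps the other boxes. Each of them is cut by
one of the chosen $x$-planes, by one of the chosen $y$-planes, and by a plane
of $Z$. We store them in Structure~G for the grid formed by these three sets of
planes, with $\ell=\ell_i$. Since $m\le2^{\ell_i}$ and $t_i\le\sqrt{\ell_i}$,
the number of cells is
\begin{equation}\label{cells}
\gamma\le\Bigl(\frac{2m}{M}\Bigr)^2 2^{t_i}
\le4m\cdot2^{\ell_i}\cdot2^{-\ell_i-2\sqrt{\ell_i}}\cdot2^{\sqrt{\ell_i}}
=4m\,2^{-\sqrt{\ell_i}}.
\end{equation}
As $\ell_i>\sqrt h\ge16$, we have $\gamma\le m\le2^{\ell_i}$, as Structure~G
requires.

\head{A halving generation: either $\ell_i>\sqrt h$ and $t_i^2>\ell_i$, or
$\ell_i\le\sqrt h$ and $2^{t_i}>\sqrt h$.}
In both cases $t_i>4$. We set
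\[
\ell_{i+1}=\ell_i,\qquad t_{i+1}=t_i/2.
\]
Given $(S,Z)$, let $Z'$ consist of every $2^{t_i/2}$-th plane of $Z$ in sorted
order. Then $|Z'|<2^{t_i/2}$, and each slab of $Z'$ contains fewer than
$2^{t_i/2}$ planes of $Z$. The boxes cut by a plane of $Z'$, together with
$Z'$, form the \emph{coarse} child. Every other box lies inside a slab of $Z'$,
and so does a plane of $Z$ that cuts it. For each slab, the boxes and the
planes of $Z$ inside it form a child. All the children satisfy~\eqref{inv}. The
subproblem keeps no boxes.

\head{The last generation: $\ell_i\le\sqrt h$ and $2^{t_i}\le\sqrt h$.}
A subproblem $(S,Z)$ keeps all its boxes. We build a search tree on the at most
$2^{t_i}$ slabs of $Z$. For each slab $X$ we divide the boxes that meet $X$
into two classes: those whose lower $z$-endpoint lies in $X$, and the rest. For
a query in $X$ the upper $z$-endpoint is irrelevant in the first class, because
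the box is cut by a plane of $Z$. The lower $z$-endpoint is irrelevant in the
second class. We store each class in Structure~C. The size is
$O(2^{t_i}\ell_i|S|)=O(h|S|)$, and a query takes $O(t_i+\ell_i+k)$ time.

\medskip
The subproblems form a tree. If a subproblem keeps no boxes and has a single
child, we bypass it and link directly to that child. At each remaining
subproblem we store, for each direction, a search tree on the slabs that have a
child. The sets $S$ and $Z$ themselves are not stored.

\head{Answering a query.}
We start at the root. At each subproblem reached, we query the structure of the
boxes that it keeps. In a grid generation we continue to the child of the
$x$-slab containing $q$ and to the child of the $y$-slab containing $q$. In a
halving generation we continue to the coarse child and to the child of the slab
containing $q$. Children that do not exist are skipped.

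Every child that is not visited has all its boxes inside a slab that does not
contain $q$. Every box is kept by exactly one subproblem. Hence each box
containing $q$ is reported exactly once, and no other box is reported.

\subsection{The size and the query time}

We begin with five properties of the parameters.

\step{(P1) In a grid generation, $\ell_{i+1}\le\frac34\ell_i$.}
This holds because $\ell_i>16$.

\step{(P2) In a halving generation, $t_i>\frac12\log h$. In every generation,
$t_i>\frac14\log h$.}
In a halving generation either $t_i>\sqrt{\ell_i}>h^{1/4}$ or
$t_i>\frac12\log h$. For $h\ge256$ we have $h^{1/4}\ge\frac12\log h$. The
second assertion follows, since $t_0>\log n\ge\log h$ and $t_i$ changes only in
halving generations.

\smallskip
By (P1) and (P2) there are finitely many generations of the first two kinds, so
the last generation is reached.

\step{(P3) In a grid generation, $t_i>\frac12\sqrt{\ell_i}$.}
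If no halving generation precedes $i$, then $t_i=t_0=\ell_0\ge\ell_i$.
Otherwise let $j$ be the latest one. Since $\ell_j\ge\ell_i>\sqrt h$, we have
$t_j^2>\ell_j\ge\ell_i$, and $t_i=t_j/2$.

\step{(P4) In every generation, $t_i\le\ell_i$.}
This holds initially and is preserved by halving. After a grid generation,
$\ell_{i+1}\ge\sqrt{\ell_i}\ge t_i=t_{i+1}$.

\step{(P5) In every generation, $2^i\,t_i\,\ell_i=O(\log^2n)$.}
A halving generation leaves $2^it_i\ell_i$ unchanged. A grid generation
multiplies it by $1+2/\sqrt{\ell_i}$. The values $\ell_i$ of the grid
generations all exceed $16$ and, by (P1), each is at most $\frac34$ of the
previous one. Therefore
\[
\sum_{i\ \mathrm{grid}}\frac{2}{\sqrt{\ell_i}}
\le\frac12\sum_{j\ge0}\Bigl(\frac34\Bigr)^{j/2}<4 ,
\]
and $2^it_i\ell_i\le e^4t_0\ell_0\le4e^4\log^2n$.

\head{The size.}
At most $n$ subproblems keep boxes, and these include all the leaves of the
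tree. After bypassing, each other subproblem has at least two children. So the
tree has at most $2n$ nodes, and the search trees on the children have total
size $O(n)$.

Consider a subproblem of a grid generation that has $m$ boxes and keeps $m'$ of
them. By~\eqref{cells}, its Structure~G has size
\[
O\bigl(m'+m\,\ell_i^4\,2^{-\sqrt{\ell_i}}\bigr)=O(m'+m/\ell_i).
\]
The numbers $m'$ sum to at most $n$ over the whole tree. The subproblems of one
generation have disjoint sets of boxes, so the second terms sum to
$O(n/\ell_i)$ in generation $i$. By (P1) they sum to $O(n)$ over all grid
generations.

Thus everything before the last generation takes size $O(n)$. The last
generation takes size $O(nh)$.

\head{The query time.}
The terms proportional to the output add up to $O(k)$, because the kept sets
are disjoint. We bound the remaining time. A query visits at most $2^i$
subproblems of generation $i$. A subproblem has at most $2^{\ell_i}$ children,
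so finding the two to visit takes $O(\ell_i)$ time. By (P5),
\[
2^i\ell_i=O(\log^2n/t_i).
\]
We treat the three kinds of generations in turn.

A visit in a grid generation takes $O(\ell_i\log\ell_i)$ time. The whole
generation therefore takes $O(\log^2n\cdot\log\ell_i/t_i)$ time. By (P3), (P1)
and $\ell_i>\sqrt h$,
\[
\sum_{i\ \mathrm{grid}}\frac{\log\ell_i}{t_i}
\le2\sum_{i\ \mathrm{grid}}\frac{\log\ell_i}{\sqrt{\ell_i}}
=O\Bigl(\sum_{i\ \mathrm{grid}}\ell_i^{-1/4}\Bigr)
=O(h^{-1/8})=O(1/\log h).
\]

A visit in a halving generation takes $O(\ell_i)$ time, so the whole generation
takes $O(\log^2n/t_i)$ time. The values $t_i$ of these generations are distinct
powers of two. By (P2),
\[
\sum_{i\ \mathrm{halving}}\frac1{t_i}\le\frac4{\log h}.
\]

A visit in the last generation takes $O(\ell_i)$ time, by (P4). The whole
generation takes $O(\log^2n/t_i)$ time, which is $O(\log^2n/\log h)$ by (P2).

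Finally, the conversion of $q$ to ranks takes $O(\log n)$ time, which is
$O(\log^2n/\log h)$ because $h\le n$. The query time is therefore
$O(\log^2n/\log h+k)$. This proves~\eqref{main}.

\head{Remark:}
The choice $t_i\approx\sqrt{\ell_i}$ in the grid generations serves two
purposes. Since $t_i$ is much smaller than $\ell_i$, the planes of $Z$ add few
cells to the grid, and $\ell_i$ can be almost exactly halved. This gives (P5).
Since $t_i$ is much larger than $\log\ell_i$, the extra factor in the query
time of Structure~G is absorbed in a convergent sum.

\subsection{Higher dimensions}

Fix $d\ge4$ and let $H=\lceil h^{1/(d-2)}\rceil$. Then $2\le H\le n$,
$H^{d-2}=O(h)$ and $\log H=\Theta(\log h)$. Put $D=\log n/\log H$.

We convert all $d$ coordinates to ranks, and build a segment tree of fan-out
$H$ for the last direction. It has $O(D)$ levels. Each box is assigned to
$O(H)$ nodes per level, whose slabs partition its interval in that direction. A
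query follows one path of the tree, in $O(\log n)$ time. At each node of the
path it must answer a $(d-1)$-dimensional query on the boxes assigned there. A
box containing $q$ is assigned to exactly one node of the path.

We repeat this until three directions remain. Each box is then stored in
$O((HD)^{d-3})$ three-dimensional instances, and a query consults $O(D^{d-3})$
instances. For an instance with $m$ boxes we use~\eqref{main} with parameter
$\min\{H,m\}$ (a single box needs no structure). It has size $O(mH)$ and query
time $O(D\log n)$, apart from its output. The total size is
\[
O\bigl(nH(HD)^{d-3}\bigr)=O\bigl(nh\,D^{d-3}\bigr),
\]
and the query time is $O(D^{d-2}\log n+k)$. This proves~\eqref{high}.

Now suppose that size $ng$ is available, where
$\log^{d-3+\varepsilon}n\le g\le n$. Apply~\eqref{high} with
$h=g/\log^{d-3}n$. The size is $O(ng)$. Since
$h\ge g^{\varepsilon/(d-3+\varepsilon)}$, we have $\log h=\Theta(\log g)$, and
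the query time matches~\eqref{lower}.

\section{Open Problems}

The trade-off for general boxes in $\R^3$ is now determined up to constant
factors. Our method does not settle the case of 5-sided boxes, where one hopes
for linear size and query time $O(\log n+k)$. These bounds hold on the word
RAM~\cite{CNRT}. On a pointer machine, Rahul~\cite{Ra} obtains size
$O(n\log^*n)$ and query time $O(\log n\log\log n+k)$. We share the cost of a
grid among many levels in the third direction, and 5-sided boxes offer no such
levels.

For $d\ge4$ we do not know the optimal query time when the size is below
$n\log^{d-3+\varepsilon}n$. For $d=4$ little room remains. A point $(a,b)$ lies
in the rectangle $[x_1,x_2]\times[y_1,y_2]$ exactly when $(x_1,x_2,y_1,y_2)$
lies in $(-\infty,a]\times[a,\infty)\times(-\infty,b]\times[b,\infty)$. So
Chazelle's lower bound for planar range reporting~\cite{Ch90} shows that query
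time $\log^{O(1)}n+O(k)$ requires size $\Omega(n\log n/\log\log n)$, while our
structure is optimal from size $n\log^{1+\varepsilon}n$ on. For larger $d$ the
gap is wider.

It would also be useful to know whether the structure of linear size can be
built in $O(n\log n)$ time, and whether it has an equally efficient version in
external memory.

\end{document}
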